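\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\smb}{smb}
\DeclareMathOperator{\trg}{trg}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\indec}{\mathrm{indec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shuffle relations for profinite groups]
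{Shuffle Relations for the $p$-Zassenhaus Quotients of an Arbitrary Profinite Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a free profinite group $S$ and $n<p$, Efrat described $H^2(S/S_{(n,p)},\Z/p)$ by means of the shuffle algebra.
We extend his theorem to every profinite group $G$, every prime $p$ and every $n\geq2$.
The kernel of the inflation from $H^2(G/G_{(n,p)},\Z/p)$ to $H^2(G,\Z/p)$ has a natural filtration whose quotients are spaces of symbols of polynomial maps on $G$, taken modulo shuffle products.
For a pro-$p$ group with a quadratic graded group algebra, this expresses $H^2(G/G_{(n,p)},\Z/p)$ through the cup product of $G$ alone.
Among finitely generated pro-$p$ groups, the resulting formula characterizes the quadratic ones.
It applies to the absolute Galois groups of all local and global fields containing a root of unity of order $p$.
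\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the quotients of a profinite group $G$ by its $p$-Zassenhaus filtration
\[
G_{(n,p)}=\prod_{ip^j\geq n}(G^{(i)})^{p^j},
\]
and the description of their relations by words and shuffles.
Here $p$ is any prime number and $G^{(i)}$ denotes the lower central series.
All cohomology groups have trivial coefficients $\Z/p$.

Let $S$ be the free profinite group on a set $X$.
For $2\leq n<p$, Efrat \cite{Efr23} constructed a canonical isomorphism
\begin{equation}
\label{Efrat isomorphism}
\Bigl(\bigoplus_{x\in X}\Z/p\Bigr)\oplus\bigl(\Sh(X)_{\indec,n}\otimes\Z/p\bigr)\cong H^2(S/S_{(n,p)}),
\end{equation}
where $\Sh(X)_{\indec,n}$ is the module of words of length $n$ modulo shuffle products.
For general $n$ he obtained an epimorphism of a similar form, and a basis indexed by Lyndon words.
The parallel theory for the lower $p$-central filtration is developed in \cite{Efr17}, \cite{Efr20} and \cite{EFT26}, and a common framework for both filtrations in \cite{Efr24}.

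These results are about free groups, whereas much of the interest in $G/G_{(n,p)}$ comes from Galois groups, which usually have relations.
For such groups the cohomology of $G/G_{(3,p)}$ is studied in \cite{AKM99} (for $p=2$) and \cite{EM17}, and the dimensions of the quotients $G_{(n,p)}/G_{(n+1,p)}$ in \cite{MRT16}.
When $n<p$, questions about $H^2(G/G_{(n,p)})$ can also be transferred to Lie rings by the Lazard correspondence (\cite{EHZ12}, \cite{GG14}).

Here we remove both the freeness assumption and the restriction on $n$.
The relations of $G/G_{(n,p)}$ which are not inherited from $G$ are measured by
\[
\cK_n(G)=\Ker\bigl(\inf\colon H^2(G/G_{(n,p)})\to H^2(G)\bigr).
\]
For a free group this is the whole right-hand side of (\ref{Efrat isomorphism}).
Neither $G/G_{(n,p)}$ nor $\cK_n(G)$ changes when $G$ is replaced by its maximal pro-$p$ quotient, so from now on $G$ is a pro-$p$ group, of arbitrary rank.

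Our substitute for words comes from polynomial maps.
A continuous map $f\colon G\to\Z/p^{k+1}$, extended linearly to the group ring, has \textsl{degree $\leq i$} if it annihilates all products $(g_0-1)\cdots(g_i-1)$.
Let $V=H^1(G)$.
If $f\colon G\to\Z/p$ has degree $\leq i$, then
\[
(g_1,\ldots,g_i)\mapsto f\bigl((g_1-1)\cdots(g_i-1)\bigr)
\]
is an element of $V^{\otimes i}$, the \textsl{symbol} of $f$ in degree $i$.
The symbols form a graded subalgebra $\Sh(G)$ of the shuffle algebra $\bigoplus_iV^{\otimes i}$.
We write $\Dec(G)$ for the span of the shuffle products of symbols of positive degrees, and set $\Sh(G)_\indec=\Sh(G)/\Dec(G)$.
For a free group on $X$ one gets $\Sh(G)=\Sh(X)\otimes\Z/p$.

Given $n$, we set $n_k=\lceil n/p^k\rceil$ and $r=\lceil\log_pn\rceil$, so that $n=n_0>n_1>\cdots>n_r=1$.
Let
\[
J(n)=\{n_0,\ldots,n_r\},\qquad J^\circ(n)=\{i\in J(n)\ |\ pi\notin J(n)\}.
\]
For $0\leq k\leq r$, call a continuous map $f\colon G\to\Z/p^{k+1}$ \textsl{$n$-admissible} if $f(1)=0$ and
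\[
\deg(p^sf)\leq n_s,\qquad s=0,1,\ldots,k.
\]
Then $f\bmod p$ has a symbol $\smb(f)$ in degree $n_k$.
We call these symbols \textsl{$n$-liftable}, and denote the space which they form by $\Sh^{[n]}(G)_{n_k}$.
The restriction of $f$ to $G_{(n,p)}$ turns out to be a $G$-invariant homomorphism into $p^k\Z/p^{k+1}\Z\cong\Z/p$.
By transgression it gives an element $\alpha_{f,n}$ of $\cK_n(G)$.
Let $F_k$ be the space of all these elements for a given $k$, and let $F_{-1}=0$.

\begin{thmA}
For every pro-$p$ group $G$ and every $n\geq2$ one has
\[
F_0\subseteq F_1\subseteq\cdots\subseteq F_r=\cK_n(G).
\]
If $n_k\notin J^\circ(n)$, then $F_k=F_{k-1}$.
If $i=n_k\in J^\circ(n)$, then $\Dec(G)_i\subseteq\Sh^{[n]}(G)_i$, and $\smb(f)\mapsto\alpha_{f,n}$ induces a natural isomorphism
\[
\Sh^{[n]}(G)_i/\Dec(G)_i\xrightarrow{\sim}F_k/F_{k-1}.
\]
\end{thmA}

Thus in each of these layers the shuffle relations are the only relations, whatever the group may be.
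Not every symbol is liftable.
However, the defect is bounded by the number of relations, in certain degrees, of the graded algebra $A(G)$ associated with the augmentation filtration of $\F_p[[G]]$ (Theorem \ref{lifting}).

We call $G$ \textsl{quadratic} if $A(G)$ is a quadratic algebra.
In this case the answer depends only on the cup product.
Namely, let $\Sh^\cup(G)$ be the subalgebra of the shuffle algebra with components
\[
\Sh^\cup(G)_i=\bigcap_{a+b=i-2}V^{\otimes a}\otimes\Ker\bigl(\cup\colon V\otimes V\to H^2(G)\bigr)\otimes V^{\otimes b}
\]
(and $V^{\otimes i}$ for $i\leq1$).
This is the analog of Chen's integrability condition for iterated integrals \cite{Che77}.
Let $e_p=2$ for $p$ odd, and $e_2=3$.

\begin{thmB}
Let $G$ be a quadratic pro-$p$ group.
For every $n\geq2$ there is an exact sequence
\begin{equation}
\label{quadratic sequence}
0\to\bigoplus_{i\in J^\circ(n)}\Sh^\cup(G)_{\indec,i}\to H^2(G/G_{(n,p)})\xrightarrow{\inf}H^2(G)\to0.
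\end{equation}
For $n\geq3$ the inflation has a natural section.
The first map can be chosen to be natural in $G$ when $e_p\notin J(n)$.
For arbitrary $n$ it can be so chosen on the groups whose Bockstein map $H^1(G)\to H^2(G)$ is zero.

Conversely, a finitely generated pro-$p$ group which admits such a sequence for every $n\geq3$ is quadratic.
\end{thmB}

For $2\leq n<p$ one has $J^\circ(n)=\{1,n\}$, so (\ref{Efrat isomorphism}) is a special case.
By theorems of Positselski and Vishik (\cite{PV95}, \cite{Pos14}), Theorem B applies to all pro-$p$ groups with Koszul cohomology, and in particular to the maximal pro-$p$ Galois groups of local and global fields containing a root of unity of order $p$.
For an arbitrary field with such a root of unity, Theorem A still describes $H^2(G/G_{(n,p)})$ for all $n$.
We prove that all the relevant symbols are then liftable if $n\leq2p$; we do not know whether this persists for larger $n$ (see \S\ref{section on Galois groups}).

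The proofs proceed by descent from $n$ to $\lceil n/p\rceil$ along the $p$-th power map.
The main step is Proposition \ref{division}: in any pro-$p$ group, a division by $p$ in a certain quotient of $\Z_p[[G]]$ is always matched by the extraction of a $p$-th root in $G$.
From \cite{Efr23} we take the set $J(n)$ and the duality between cohomology and Magnus coefficients for free groups (Proposition \ref{Efrat duality}).
The ideals which we use appear, for free groups, in \cite{CE16}, in the tradition of \cite{Laz54}.
The idea of studying $H^2$ and dimension subgroups through polynomial maps is due to Passi \cite{Pas79}.

\section{Symbols and restricted Lie algebras}
\label{section on symbols}
Subgroups, ideals and linear spans in compact objects are always taken to be closed, and $(\cdot)^\vee$ denotes the Pontryagin dual.
The dimension of a compact $\F_p$-linear space is that of its dual.
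We abbreviate $G_n=G_{(n,p)}$, and set
\[
G_n^*=(G_n)^p[G,G_n],\quad Q_n=G_n/G_n^*,\quad K_n=G_{n+1}/G_n^*,\quad L_n=G_n/G_{n+1}.
\]
We write $Q_n(G)$, etc., when the group has to be specified.
Thus $Q_n/K_n=L_n$ and $K_1=0$.
For $n\geq2$ the five term sequence \cite[Prop.\ 1.6.7]{NSW08} gives an isomorphism
\begin{equation}
\label{transgression}
-\trg\colon Q_n^\vee=H^1(G_n)^G\xrightarrow{\sim}\cK_n(G).
\end{equation}

Let $\bar I$ be the augmentation ideal of $\F_p[[G]]$, so $A(G)$ has the components $A_i(G)=\bar I^i/\bar I^{i+1}$.
The spaces $L_i$ form a graded restricted Lie algebra $L(G)$, generated by $L_1$.
We use three classical facts about finitely generated $G$:
\begin{enumerate}
\item[(J)]
$G_i=G\cap(1+\bar I^i)$ (\cite{Jen41}, \cite[Ch.\ 11--12]{DDMS99}).
\item[(Q)]
The map $g\mapsto g-1$ embeds $L(G)$ in $A(G)$, and makes $A(G)$ its restricted enveloping algebra \cite{Qui68}.
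\item[(M)]
$L(G)$ is the space of primitive elements of the Hopf algebra $A(G)$ \cite[Th.\ 6.11]{MM65}.
\end{enumerate}
For general $G$, both $L_i(G)$ and $A_i(G)$ are the inverse limits of the corresponding spaces for the finite quotients of $G$.
Hence (J), (M) and the embedding in (Q) remain valid.

\begin{lem}
\label{symbols}
\begin{enumerate}
\item[(a)]
The symbols form a subalgebra of the shuffle algebra.
Pairing the symbol of $f$ with $g\in G_i$ by $f(g-1)$ gives an isomorphism $\Sh(G)_{\indec,i}\cong L_i^\vee$ for $i\geq1$.
\item[(b)]
$\Sh(G)_2$ is the kernel of $\cup\colon V\otimes V\to H^2(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad
By definition, $\Sh(G)_i$ is $A_i(G)^\vee$, embedded in $V^{\otimes i}$ by the dual of the multiplication.
The elements of $A_1(G)$ are primitive, so the coproduct of $A(G)$ is dual to the shuffle product.
Hence $\Dec(G)_i$ is the annihilator of the primitive elements of degree $i$, and we apply (M).

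(b) \quad
A tensor $t$ lies in the kernel if and only if $t(g,h)=f(gh)-f(g)-f(h)$ for a continuous map $f$.
In this case $f(1)=0$ and $t(g,h)=f((g-1)(h-1))$.
Since $t$ is biadditive, $f$ then has degree $\leq2$.
The converse is immediate.
\end{proof}

We fix a minimal presentation $G=S/R$.
Thus, from now on, $S$ is a free \textsl{pro-$p$} group on a basis $X$, and $R\leq S_2$.
Let $R_m=R\cap S_m$.
The kernel $\fr$ of $L(S)\to L(G)$ has the components $\fr_m=R_m/R_{m+1}$.
Let $\fa$ be the kernel of the map from the free associative algebra $A(S)$ to $A(G)$, and let
\[
\rel_m(G)=\dim\bigl(\fa_m/(A_1(S)\fa_{m-1}+\fa_{m-1}A_1(S))\bigr).
\]
Then $G$ is quadratic if and only if $\rel_m(G)=0$ for all $m\geq3$.
By Lemma \ref{symbols}(b), $\Sh^\cup(G)$ is the dual of $A(S)/(\fa_2)$.
So $G$ is quadratic if and only if $\Sh(G)=\Sh^\cup(G)$.

\begin{lem}
\label{relations}
\begin{enumerate}
\item[(a)]
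The ideal $\fa$ is generated by $\fr$.
In particular, $\fa_2=\fr_2$, and $A(S)/(\fa_2)$ is a Hopf algebra.
\item[(b)]
For $m\geq2$, the space $R_m/R_{m+1}[S,R_{m-1}](R_{\lceil m/p\rceil})^p$ has dimension $\rel_m(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad
For an epimorphism of finite $p$-groups the analogous assertion follows from (Q).
Write $S\to G$ as an inverse limit of such epimorphisms.
In any bounded range of degrees, the image of $\fr$ at a given finite level is, by compactness, the image of the Lie kernel at some higher level.
Therefore the assertion passes to the limit.

(b) \quad
Let $\fs_m$ be the span of $[L_1(S),\fr_{m-1}]$ and, if $p|m$, of the $p$-th powers of the elements of $\fr_{m/p}$.
The space in question is $\fr_m/\fs_m$.
Put $\fs_i=\fr_i$ for $i<m$ and $\fs_i=L_i(S)$ for $i>m$.
Then $\fs$ is stable under brackets with $L_1(S)$ and contains the $p$-th powers of its homogeneous elements, so it is a restricted ideal.
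By the restricted Poincar\'e--Birkhoff--Witt theorem, the ideal $(\fs)$ of $A(S)$ satisfies $(\fs)\cap L(S)=\fs$.
(For infinite $X$, project to the finite subsets of $X$.)
By (a),
\[
\fs_m\subseteq A_1(S)\fa_{m-1}+\fa_{m-1}A_1(S)\subseteq(\fs).
\]
Hence $\fr_m/\fs_m\to\fa_m/(A_1(S)\fa_{m-1}+\fa_{m-1}A_1(S))$ is well defined and injective.
It is surjective by (a).
\end{proof}

\section{A filtration of the group ring}
\label{section on the group ring}
Let $\Omega=\Z_p[[G]]$ and let $I$ be its augmentation ideal.
Note that $\Omega$ has no $p$-torsion.
For $n\geq1$ we define
\[
\fI_n=\sum_{lp^j\geq n}p^jI^l,\qquad \fI_n^*=p\fI_n+I\fI_n,\qquad n'=\lfloor n/p\rfloor+1.
\]
Thus $n'$ is the least integer with $pn'>n$.
It equals $n_1$ if $p\nmid n$, and $n_1+1$ if $p|n$.

\begin{lem}
\label{ideals}
\begin{enumerate}
\item[(a)]
$p\fI_a\subseteq\fI_{pa}$ and $\fI_a\fI_b\subseteq I\fI_{a+b-1}\subseteq\fI_{a+b}$.
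\item[(b)]
For $n\geq2$ one has $\fI_n^*=I^{n+1}+p\fI_{n_1}^*$.
Consequently, for all $n\geq1$,
\begin{equation}
\label{explicit ideal}
\fI_n^*=\sum_{s=0}^rp^sI^{n_s+1}+p^{r+1}I.
\end{equation}
\item[(c)]
The map $g\mapsto g-1$ induces a homomorphism $\theta_n\colon Q_n\to\fI_n/\fI_n^*$.
\item[(d)]
If $h\in G_{n'}$, then $h^p-1\equiv p(h-1)\pmod{\fI_n^*}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad
Only $\fI_a\fI_b\subseteq I\fI_{a+b-1}$ needs an argument.
If $lp^s\geq a$ and $mp^t\geq b$, then
\[
(l+m-1)p^{s+t}\geq(l-1)p^s+(m-1)p^t+(p^s+p^t-1)\geq a+b-1.
\]

(b) \quad
Separating the terms with $j=0$ gives $\fI_n=I^n+p\fI_{n_1}$.
Hence $\fI_n^*=I^{n+1}+pI^n+p\fI_{n_1}^*$, and $I^n\subseteq\fI^*_{n_1}$ because $n>n_1$.
Now use induction, starting from $\fI_1^*=I^2+pI$.

(c) \quad
By (a), the subgroups $U_a=G\cap(1+\fI_a)$ satisfy $[U_a,U_b]\leq U_{a+b}$ and $(U_a)^p\leq U_{pa}$.
As $U_1=G$, this implies that $G_n\leq U_n$.
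Modulo $I\fI_n=\fI_nI$, the map $g\mapsto g-1$ is additive and conjugation invariant on $G_n$.
Finally, $\fI_n/\fI_n^*$ is annihilated by $p$.

(d) \quad
Let $u=h-1\in\fI_{n'}$.
By (a), $pu^2\in I\fI_n$ and $u^p\in\fI_{n'}\fI_{(p-1)n'}\subseteq I\fI_n$.
Now expand $(1+u)^p$.
\end{proof}

The Magnus map $x\mapsto1+x$ identifies $\Z_p[[S]]$ with the power series ring $\Z_p\langle\langle X\rangle\rangle$.
Let $\epsilon_w(\sigma)$ be the coefficient of the word $w$ in $\sigma\in S$.
For $0\leq k\leq r$, the least $j$ with $n_kp^j\geq n$ is $k$.
Thus $p^k|\epsilon_w(\sigma)$ for $\sigma\in S_n$ and $|w|=n_k$.
The following result is the combination of \cite[Prop.\ 8.1 and Th.\ 8.5(b)]{Efr23}.

\begin{prop}[Efrat]
\label{Efrat duality}
Let $\sigma\in S_n$.
If $p^{k+1}|\epsilon_w(\sigma)$ for every $0\leq k\leq r$ and every word $w$ of length $n_k$, then $\sigma\in S_n^*$.
\end{prop}

For $n=1$ this is just the description of the Frattini subgroup.

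\begin{cor}
\label{free case}
For the free group $S$ the following hold:
\begin{enumerate}
\item[(a)]
$\theta_n$ is injective;
\item[(b)]
$\fI_n^*\cap p\Omega=p\fI_{n_1}^*$ for $n\geq2$;
\item[(c)]
$S_{p^r+1}\leq S_n^*$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from Proposition \ref{Efrat duality} and (\ref{explicit ideal}).
Part (b) follows from Lemma \ref{ideals}(b), since $I^{n+1}\cap p\Omega=pI^{n+1}$ in the power series ring.
If $lp^j>p^r$, then either $j>r$ or $l>p^{r-j}\geq n_j$.
Hence $\fI_{p^r+1}\subseteq\fI_n^*$, and (c) follows from (a).
\end{proof}

\section{The power map}
\label{section on the power map}
We return to an arbitrary pro-$p$ group $G=S/R$, and assume that $n\geq2$.

\begin{prop}
\label{power map}
The map $h\mapsto h^p$ induces an epimorphism
\[
\pi_n\colon G_{n'}/G_{n_1}^*\to K_n=G_{n+1}/G_n^*.
\]
Its kernel is isomorphic to $R_{n+1}S_n^*/(R_{n'})^pS_n^*$, and
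\[
\dim\Ker(\pi_n)\leq\sum_{n<m\leq p^r}\rel_m(G).
\]
\end{prop}
\begin{proof}
First let $G=S$.
For $h\in S_{n'}$ we have $\theta_n(h^p)=p\,\theta_{n_1}(h)$, by Lemma \ref{ideals}(d).
By Corollary \ref{free case}, the three homomorphisms $\theta_n$, $\theta_{n_1}$ and $p\colon\fI_{n_1}/\fI_{n_1}^*\to\fI_n/\fI_n^*$ are injective.
Hence $\pi_n$ is a well-defined injective homomorphism.
It is onto $K_n$, because $S_{n+1}$ is generated by $S^{(n+1)}\leq S_n^*$ together with $p$-th powers of elements of $S_{n'}$.

In the general case,
\[
G_{n'}/G_{n_1}^*=S_{n'}/R_{n'}S_{n_1}^*,\qquad K_n(G)=S_{n+1}/R_{n+1}S_n^*.
\]
As $(R_{n'})^p\leq R_{n+1}$, the isomorphism for $S$ induces an epimorphism for $G$, with the asserted kernel.

Filter this kernel by the images of the groups $R_m$, $m>n$.
For such $m$ we have $[S,R_{m-1}]\leq S_n^*$ and $\lceil m/p\rceil\geq n'$.
By Lemma \ref{relations}(b), the $m$-th quotient of the filtration has dimension at most $\rel_m(G)$.
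By Corollary \ref{free case}(c), the image of $R_m$ is trivial for $m>p^r$.
\end{proof}

Since the domain of $\pi_n$ contains $K_{n_1}$, these maps can be composed.
Set $a_0=n$, and $a_k=(n_{k-1})'$ for $1\leq k\leq r$.
For $k\geq1$, the number $pn_k$ lies in $J(n)$ exactly when it equals $n_{k-1}$.
Therefore
\begin{equation}
\label{ak}
a_k=\begin{cases}n_k,&\text{if }n_k\in J^\circ(n),\\ n_k+1,&\text{otherwise.}\end{cases}
\end{equation}
For $0\leq k\leq r$ we obtain a homomorphism
\[
\pi^k=\pi_{n_0}\circ\cdots\circ\pi_{n_{k-1}}\colon G_{a_k}/G_{n_k}^*\to Q_n,\qquad h\mapsto h^{p^k}.
\]
By Lemma \ref{ideals}(b),(d) and induction,
\begin{equation}
\label{power congruence}
h^{p^k}-1\equiv p^k(h-1)\pmod{\fI_n^*}\qquad\text{for }h\in G_{a_k}.
\end{equation}
Let $N_k$ be the image of $\pi^k$, and let $N_{r+1}=0$.
The surjectivity of the power maps, together with $K_1=0$, gives
\begin{equation}
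\label{Nk}
N_0=Q_n,\qquad N_{k+1}=\pi^k(K_{n_k})\subseteq N_k\quad(0\leq k\leq r).
\end{equation}

\section{Division by $p$}
\label{section on division}
Corollary \ref{free case}(b) relies on the absence of torsion in $\Omega/I^{n+1}$, which is not available for general groups.
The next result takes its place.

\begin{prop}
\label{division}
Let $n\geq2$, $g\in G_n$ and $u\in\Omega$, and suppose that $g-1\equiv pu\pmod{\fI_n^*}$.
Then there exists $h\in G_{n'}$ such that
\[
g\equiv h^p\pmod{G_n^*},\qquad u\equiv h-1\pmod{\fI_{n_1}^*}.
\]
\end{prop}
\begin{proof}
As $\fI_n^*\subseteq I^{n+1}+p\Omega$, (J) shows that $g\in G_{n+1}$.

Suppose first that $G=S$.
Proposition \ref{power map} yields $h\in S_{n'}$ with $g\equiv h^p$.
By Lemma \ref{ideals}(c),(d), $p(h-1-u)\in\fI_n^*$, and we conclude by Corollary \ref{free case}(b).

It therefore suffices to lift $g$ and $u$ to $S_{n+1}$ and $\Z_p[[S]]$ in such a way that the congruence still holds.
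For the rest of the proof the ideals are those of $\Z_p[[S]]$.
Let $\fb$ be the kernel of $\Z_p[[S]]\to\Z_p[[G]]$.
Choose arbitrary lifts $\tilde g\in S_{n+1}$ and $\tilde u$.
There is $v\in\fI_n^*$ such that
\[
b=\tilde g-1-p\tilde u-v\in\fb.
\]
The reduction of $b$ modulo $p$ lies in $\bar I^{n+1}\cap\bar\fb$, where $\bar\fb$ is the kernel of $\F_p[[S]]\to\F_p[[G]]$.

Let $M\subseteq\fb$ be the closed $\Z_p$-span of the elements
\[
w_1(\rho-1)w_2,\qquad\rho\in R_m,\quad |w_1|+m+|w_2|\geq n+1,
\]
where $w_1,w_2$ are words in $X$.
The initial form of an element of $\bar\fb$ lies in $\fa$.
By Lemma \ref{relations}(a) and successive approximation, the image of $M$ modulo $p$ is thus dense in $\bar I^{n+1}\cap\bar\fb$.
Being compact, it is all of this space.
Hence $b=b_1+pb_2$ with $b_1\in M$ and $b_2\in\Z_p[[S]]$.
Since $\Z_p[[G]]$ has no $p$-torsion, $b_2\in\fb$.

By Lemma \ref{ideals}(a),(c), a generator of $M$ with $|w_1|+|w_2|>0$ belongs to $I\fI_n$.
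The remaining generators have the form $\rho-1$ with $\rho\in R_{n+1}$, and their classes form a closed subgroup of $\fI_n/\fI_n^*$.
So $b_1\equiv\rho-1\pmod{\fI_n^*}$ for a single element $\rho\in R_{n+1}$.
It follows that
\[
\tilde g\rho^{-1}-1\equiv p(\tilde u+b_2)\pmod{\fI_n^*},
\]
and $\tilde g\rho^{-1}$, $\tilde u+b_2$ are the required lifts.
\end{proof}

Applying the proposition successively to $n_0,\ldots,n_{k-1}$ we obtain:

\begin{cor}
\label{iterated division}
Let $0\leq k\leq r$, $g\in G_n$ and $u\in\Omega$, with $g-1\equiv p^ku\pmod{\fI_n^*}$.
Then there exists $h\in G_{a_k}$ such that $g\equiv h^{p^k}\pmod{G_n^*}$ and $u\equiv h-1\pmod{\fI_{n_k}^*}$.
\end{cor}

\begin{thm}
\label{dimension subgroups}
For $0\leq k\leq r$, the kernel of the homomorphism
\[
Q_n\to I/(\fI_n^*+p^{k+1}I),\qquad g\mapsto g-1,
\]
is $N_{k+1}$.
In particular, $G\cap(1+\fI_n^*)=(G_n)^p[G,G_n]$.
\end{thm}
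\begin{proof}
The kernel contains $N_{k+1}$, by (\ref{power congruence}) if $k<r$, and trivially if $k=r$.
Conversely, let $g-1\equiv p^{k+1}u\pmod{\fI_n^*}$.
Corollary \ref{iterated division} gives $h\in G_{a_k}$ with $g\equiv h^{p^k}$ and $h-1\equiv pu\pmod{\fI_{n_k}^*}$.
By (J), $h\in G_{n_k+1}$.
By (\ref{Nk}), the coset of $g$ lies in $N_{k+1}$.
The last assertion follows from (J) and the case $k=r$.
\end{proof}

\section{The cohomology elements $\alpha_{f,n}$}
\label{section on cohomology}
Let $n\geq2$ and $0\leq k\leq r$.
Continuous maps $f\colon G\to\Z/p^{k+1}$ with $f(1)=0$ correspond to continuous homomorphisms $I\to\Z/p^{k+1}$.
By (\ref{explicit ideal}), $f$ is $n$-admissible if and only if it annihilates $\fI_n^*$.
So the $n$-admissible maps are exactly the characters of $I/(\fI_n^*+p^{k+1}I)$.
By Lemma \ref{ideals}(c), such a map restricts to a homomorphism $Q_n\to p^k\Z/p^{k+1}\Z\cong\Z/p$.
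We define
\[
\alpha_{f,n}=-\trg(f|_{G_n})\in\cK_n(G).
\]

\begin{exam}
For $G=S$ and a word $w$ of length $n_k$, the map $f=\epsilon_w\bmod p^{k+1}$ is $n$-admissible, with symbol $w$.
By \cite[Prop.\ 8.1]{Efr23}, $\alpha_{f,n}$ is the element denoted there by $\alpha_{w,n}$.
It is a Bockstein element when $|w|=1$, and belongs to an $n$-fold Massey product when $|w|=n$.
\end{exam}

\begin{proof}[Proof of Theorem A]
We identify $\cK_n(G)$ with $Q_n^\vee$ by (\ref{transgression}).
By Theorem \ref{dimension subgroups} and Pontryagin duality, $F_k$ is the annihilator of $N_{k+1}$.
This holds for $k=-1$ as well.
Hence the $F_k$ increase, $F_r=\cK_n(G)$, and $F_k/F_{k-1}=(N_k/N_{k+1})^\vee$.

Let $i=n_k$.
By (\ref{Nk}), $\pi^k$ induces an epimorphism $G_{a_k}/G_{i+1}\to N_k/N_{k+1}$.
If $i\notin J^\circ(n)$, then its domain is trivial by (\ref{ak}), so $F_k=F_{k-1}$.

If $i\in J^\circ(n)$, then the domain is $L_i$.
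By Lemma \ref{symbols}(a), the dual map is a monomorphism
\begin{equation}
\label{monomorphism}
F_k/F_{k-1}\to L_i^\vee=\Sh(G)_i/\Dec(G)_i.
\end{equation}
For an $n$-admissible map $f\colon G\to\Z/p^{k+1}$ and $h\in G_i$, (\ref{power congruence}) gives $f(h^{p^k})=p^kf(h)$.
Thus (\ref{monomorphism}) sends $\alpha_{f,n}$ to the class of $\smb(f)$.

It remains to show that every $t\in\Dec(G)_i$ is $n$-liftable.
Choose $\bar f\colon G\to\Z/p$ of degree $\leq i$, with symbol $t$ and $\bar f(1)=0$.
Then $\bar f$ annihilates $\fI_i^*$, and it vanishes on $G_i$ by Lemma \ref{symbols}(a).
Define
\[
f\colon p^kI+\fI_n^*\to\Z/p^{k+1},\qquad p^ku+v\mapsto p^k\bar f(u)\quad(u\in I,\ v\in\fI_n^*).
\]
This is well defined.
Indeed, if $p^ku\in\fI_n^*$, then Corollary \ref{iterated division} with $g=1$ gives $u\equiv h-1\pmod{\fI_i^*}$ for some $h\in G_i$, whence $\bar f(u)=0$.
As $f$ annihilates $\fI_n^*+p^{k+1}I$, it extends to a character of $I/(\fI_n^*+p^{k+1}I)$.
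This extension is an $n$-admissible map whose reduction modulo $p$ is $\bar f$.

Finally, admissible maps, symbols and transgression are all compatible with pullback along continuous homomorphisms, so the isomorphism is natural.
\end{proof}

\section{Liftable symbols}
\label{section on lifting}
Every symbol of degree $n_0=n$ is $n$-liftable.
If $\Omega/I^{i+1}$ is torsion-free for some $i\in J(n)$, then every symbol of degree $i$ is $n$-liftable too, since a map of degree $\leq i$ then lifts to $\Z/p^{k+1}$ without increasing the degree.
In general the obstruction is controlled by the relations of $A(G)$ whose degrees lie in the set
\[
D(n)=\bigcup_{k=0}^{r-1}\{m\ |\ n_k<m\leq p^{r-k}\}\subseteq\{3,4,\ldots,p^r\}.
\]
This union is disjoint, as $p^{r-k-1}<n_k\leq p^{r-k}$.

\begin{thm}
\label{lifting}
Let $n\geq2$.
\begin{enumerate}
\item[(a)]
If $\rel_m(G)=0$ for all $m\in D(n)$, then $\Sh^{[n]}(G)_i=\Sh(G)_i$ for all $i\in J^\circ(n)$.
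\item[(b)]
If $G$ is finitely generated, then
\[
0\leq\sum_{i\in J^\circ(n)}\dim\Sh(G)_{\indec,i}-\dim\cK_n(G)\leq\sum_{m\in D(n)}\rel_m(G).
\]
\end{enumerate}
\end{thm}
\begin{proof}
(a) \quad
By Proposition \ref{power map}, $\pi_{n_0},\ldots,\pi_{n_{r-1}}$ are injective, and hence so is every $\pi^k$.
By (\ref{Nk}), the map (\ref{monomorphism}) is then bijective.

(b) \quad
By Proposition \ref{power map}, for $1\leq k\leq r$ we have
\[
\dim K_{n_{k-1}}=\dim K_{n_k}+\dim(G_{a_k}/G_{n_k+1})-\dim\Ker(\pi_{n_{k-1}}).
\]
Add these equalities, and use (\ref{ak}) and $\dim Q_n=\dim L_n+\dim K_n$.
The difference in (b) is found to be $\sum_{k=0}^{r-1}\dim\Ker(\pi_{n_k})$, and we apply the bound in Proposition \ref{power map}.
\end{proof}

\begin{exam}
Let $p\geq5$.
For $c=0,1$ consider the pro-$p$ group
\[
G=\langle x,y,z\ |\ [x,[x,y]]z^{cp}=1\rangle.
\]
The initial form of the relator has the leading word $xxy$, which does not overlap itself.
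It is therefore strongly free, and $A(G)=\F_p\langle x,y,z\rangle/([x,[x,y]])$ for both values of $c$ \cite{For11}.
Thus $\rel_3(G)=1$, and there are no other relations.

Take $n=2p^j$ with $j\geq0$.
Among the maps $\pi_{n_k}$ only $\pi_2$ can have a kernel.
This kernel is isomorphic to $RS_2^*/S_2^*$, which is generated by $z^{cp}$ and has dimension $c$.
Hence both bounds in Theorem \ref{lifting}(b) are attained.
Moreover, the two groups have the same algebra $\Sh(G)$ but different $\dim\cK_n(G)$, so the liftability condition cannot be omitted from Theorem A.
\end{exam}

\section{Quadratic groups}
\label{section on quadratic groups}
We first deal with the image of the inflation.
Part (a) of the next lemma is a degree $2$ instance of a phenomenon studied in \cite{CEM12} and \cite{EM17}.

\begin{lem}
\label{cup products}
\begin{enumerate}
\item[(a)]
Suppose that $H^2(G)$ is spanned by cup products.
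Then $\inf\colon H^2(G/G_n)\to H^2(G)$ is surjective for $n\geq2$.
For $n\geq3$ it maps the span of the cup products isomorphically onto $H^2(G)$.
\item[(b)]
If $G$ is quadratic, then $H^2(G)$ is spanned by cup products.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad
We have $H^1(G/G_n)=V$, which gives the surjectivity.
By (J), a map $G\to\Z/p$ of degree $\leq2$ factors through $G/G_3$.
For $n\geq3$, Lemma \ref{symbols}(b) thus shows that the cup products of $G$ and of $G/G_n$ have the same kernel in $V\otimes V$.

(b) \quad
By Lemma \ref{relations}(b), $R_m\leq R_{m+1}R^p[S,R]$ for all $m\geq3$.
As $\bigcap_mR_m=\{1\}$, we get $R_3\leq R^p[S,R]$.
Hence every $\varphi\in H^1(R)^S$ is a functional on $\fr_2\subseteq A_2(S)$.
It is therefore the restriction of a map $f\colon S\to\Z/p$ of degree $\leq2$ with $f(1)=0$.
Up to sign, the coboundary of $f$ is its symbol.
So it is inflated from a sum of cup products on $G$, which represents $\trg(\varphi)$.
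Since $H^2(S)=0$, the transgression is onto $H^2(G)$.
\end{proof}

Next we split the filtration of Theorem A.
Let $C_n$ be the subgroup of $Q_n$ generated by the images of the groups $(G^{(l)})^{p^s}$ with $lp^s=n$.
It is functorial in $G$, and $Q_n=C_n+K_n$ by the definition of $G_n$.

\begin{prop}
\label{splitting}
Let $G$ be quadratic, and write $n=ep^t$ with $p\nmid e$.
Suppose that $e\neq e_p$, or that the Bockstein map of $G$ is zero.
Then $Q_n=C_n\oplus K_n$.
\end{prop}
\begin{proof}
If $e=1$, then $K_n=0$ by Corollary \ref{free case}(c).
So let $e>1$.

By the \textsl{$k$-th component} of $\sigma\in S_n$ we mean the part of degree $n_k$ of $\sigma-1$, taken modulo $p^{k+1}$.
The components are homomorphisms on $Q_n(S)$, and they have trivial common kernel by Proposition \ref{Efrat duality}.
Those with $k\leq t$ vanish on $K_n(S)$, because $n_kp^k=n<n+1$.
Those with $k>t$ vanish on $C_n(S)$, because $C_n(S)$ is represented by elements of $S^{(e)}$, whereas $n_k\leq\lceil e/p\rceil<e$.
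Hence $Q_n(S)=C_n(S)\oplus K_n(S)$, and $C_n(S)$ is the common kernel of the components with $k>t$.

Now $Q_n(G)$ is the quotient of $Q_n(S)$ by the image of $R_n$, and $R_{n+1}$ maps into $K_n(S)$.
It is thus enough to span $\fr_n$ by elements of $R_n$ whose images lie in $C_n(S)$.
By Lemma \ref{relations}(b), $\fr$ is the restricted ideal generated by $\fr_2$.
Such an ideal is spanned by the iterated $p$-th powers of a spanning set of the ordinary Lie ideal generated by $\fr_2$.
Hence $\fr_n$ is spanned by the cosets of the elements
\[
\tau^{p^s},\qquad\tau=[x_1,[x_2,\ldots,[x_{l-2},\rho]\ldots]],
\]
where $lp^s=n$, $x_1,\ldots,x_{l-2}\in X$ and $\rho\in R$.

Here $\tau\in S^{(l-1)}$ and $l\geq e$.
So a component of $\tau^{p^s}$ with $k>t$ can be nonzero only if $l=e$, $s=t$, $k=t+1$ and $\lceil e/p\rceil=e-1$.
The last equality forces $e=e_p$.
In that case the Bockstein map is zero by assumption.
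This means that every homomorphism $S\to\Z/p^2$ annihilates $R$, so $\rho-1\in p^2I+I^2$.
Then $\tau^{p^t}-1\in p^{t+2}I^{e-1}+I^e$, and the $(t+1)$-th component vanishes as well.
\end{proof}

Some such assumption is needed.
For $p$ odd, the group $\langle x,y\ |\ [x,y]=x^p\rangle$ is quadratic, and $0\neq C_2\subseteq K_2$.

\begin{proof}[Proof of Theorem B]
Let $G$ be quadratic, so $\Sh(G)=\Sh^\cup(G)$.
By Theorem A and Theorem \ref{lifting}(a), $\cK_n(G)$ has a finite filtration with quotients $\Sh^\cup(G)_{\indec,i}$, $i\in J^\circ(n)$.
Together with Lemma \ref{cup products}, this gives (\ref{quadratic sequence}) and the natural section.

Assume that $e_p\notin J(n)$ or that the Bockstein map is zero.
Write $n=ep^t$ as above, and note that $e\in J(n)$.
If $e=1$, then $Q_n=L_n$ and $J^\circ(n)=\{n\}$.
If $e>1$, then the power maps give natural isomorphisms
\[
Q_{\lceil e/p\rceil}\cong K_e\cong K_{ep}\cong\cdots\cong K_n.
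\]
By Proposition \ref{splitting}, $Q_n\cong L_n\oplus Q_{\lceil e/p\rceil}$ naturally.
Furthermore, $J^\circ(n)=\{n\}\cup J^\circ(\lceil e/p\rceil)$ and $J(\lceil e/p\rceil)\subseteq J(n)$.
By induction, $Q_n\cong\bigoplus_{i\in J^\circ(n)}L_i$ naturally, and we dualize.

For the converse, let $G$ be finitely generated.
Let $L'$ be the quotient of $L(S)$ by the restricted ideal generated by $\fr_2$.
Its restricted enveloping algebra is $A(S)/(\fa_2)$, so as in Lemma \ref{symbols}(a), $\Sh^\cup(G)_{\indec,i}=(L'_i)^\vee$.
The sequence (\ref{quadratic sequence}) and Theorem \ref{lifting}(b) give
\[
\sum_{i\in J^\circ(n)}\dim L'_i=\dim\cK_n(G)\leq\sum_{i\in J^\circ(n)}\dim L_i(G).
\]
But $L'\to L(G)$ is surjective and $n\in J^\circ(n)$.
Hence $L'_n=L_n(G)$ for all $n\geq3$, and by construction also for $n\leq2$.
By (Q), $A(G)=A(S)/(\fa_2)$.
\end{proof}

Suppose that $G$ is finitely generated, and define integers $w_i$ by
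\[
\sum_{i\geq0}\dim A_i(G)\,T^i=\prod_{i\geq1}(1-T^i)^{-w_i}.
\]
For a free group $w_i$ is the number of Lyndon words of length $i$.
The dimension formula of \cite[\S8]{Efr23} therefore extends as follows.

\begin{cor}
\label{dimension formula}
If $G$ is finitely generated and quadratic, then for every $n\geq2$,
\[
\dim H^2(G/G_{(n,p)})=\dim H^2(G)+\sum_{i\in J(n)}w_i.
\]
\end{cor}
\begin{proof}
By (Q), the above series is equal to $\prod_i\bigl((1-T^{pi})/(1-T^i)\bigr)^{\dim L_i}$.
Hence $\dim L_i=\sum_{p^s|i}w_{i/p^s}$ (compare \cite{MRT16}).
Moreover, $J(n)$ is the disjoint union over $i\in J^\circ(n)$ of the sets $\{i/p^s\ |\ p^s\text{ divides }i\}$.
\end{proof}

\section{Galois groups}
\label{section on Galois groups}
Let $F$ be a field with a fixed root of unity of order $p$.
Let $G$ be the maximal pro-$p$ quotient of its absolute Galois group $G_F$, so $G/G_{(n,p)}=G_F/(G_F)_{(n,p)}$ and $V=F^\times/(F^\times)^p$.
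By the Merkurjev--Suslin theorem \cite{MS83}, $H^2(G)\cong K_2(F)/p$.
In other words, the cup product $V\otimes V\to H^2(G)$ is surjective, and its kernel is spanned by the Steinberg tensors $a\otimes(1-a)$.
Thus $\Sh^\cup(G)$ is defined purely in terms of the arithmetic of $F$, and we denote it by $\Sh^\cup(F)$.

\begin{lem}
\label{Steinberg lifts}
If $i\in J(n)$ and $i\leq2$, then every element of $\Sh(G)_i$ is $n$-liftable.
\end{lem}
\begin{proof}
Let $i=n_k$, and let $\chi$ be the cyclotomic character modulo $p^{k+1}$.
Then $\chi\equiv1\pmod p$.
For $a\in F^\times$ let $c_a\colon G_F\to\mu_{p^{k+1}}\cong\Z/p^{k+1}$ be a Kummer cocycle.
For $a\neq1$, the cocycle $c_a\cup c_{1-a}$ is a coboundary \cite{Tat76}.
Hence $G_F$ has representations over $\Z/p^{k+1}$ of the forms
\[
\begin{pmatrix}\chi&c_a\\0&1\end{pmatrix},\qquad
\begin{pmatrix}\chi^2&\chi c_a&*\\0&\chi&c_{1-a}\\0&0&1\end{pmatrix}.
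\]
Their images are $p$-groups, so they factor through $G$.
Let $f$ be the upper right entry of the representation of size $i+1$.
The elements of $I$ act by triangular matrices whose diagonals are divisible by $p$, so $f(I^l)$ is divisible by $p^{l-i}$ for $l\geq i$.
Consequently $\deg(p^sf)\leq i+k-s\leq n_s$ for $0\leq s\leq k$.
Thus $f$ is $n$-admissible, with symbol $a$ or $a\otimes(1-a)$, respectively.
These tensors span $\Sh(G)_i$, by Lemma \ref{symbols}(b).
\end{proof}

We use two results on Koszul algebras.
The first is due to Positselski and Vishik \cite[\S3.2, Theorem and its proof]{PV95}, and holds for any pro-$p$ group $G$.
Suppose that $H^2(G)$ is spanned by cup products, that the quadratic algebra defined by the cup product on $H^1(G)$ is Koszul, and that its component of degree $3$ injects into $H^3(G)$.
Then the graded coalgebra dual to $A(G)$ is Koszul, and in particular $G$ is quadratic.
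The second is Positselski's theorem that the Milnor ring $K^M_*(F)/p$ of a local or global field is Koszul \cite{Pos14}.

\begin{thm}
\label{Galois theorem}
Let $F$ and $G$ be as above, and let $n\geq3$.
\begin{enumerate}
\item[(a)]
There is an isomorphism
\[
H^2(G/G_{(n,p)})\cong K_2(F)/p\ \oplus\bigoplus_{i\in J^\circ(n)}\Sh^{[n]}(G)_i/\Dec(G)_i.
\]
When $n\leq2p$, the summand at $i$ is all of $\Sh(G)_{\indec,i}$.
\item[(b)]
If $K^M_*(F)/p$ is Koszul, and in particular if $F$ is a local or global field, then
\[
H^2(G/G_{(n,p)})\cong K_2(F)/p\ \oplus\bigoplus_{i\in J^\circ(n)}\Sh^\cup(F)_{\indec,i}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
(a) \quad
Combine Theorem A with Lemma \ref{cup products}(a).
If $n\leq2p$, then every element of $J(n)$ other than $n$ is at most $2$, and Lemma \ref{Steinberg lifts} applies.

(b) \quad
The quadratic algebra defined by the cup product is $K^M_*(F)/p$.
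By the Rost--Voevodsky theorem \cite{Voe11}, $K_3^M(F)/p$ injects into $H^3(G_F)$, and therefore into $H^3(G)$.
Hence $G$ is quadratic, and we apply Theorem B.
\end{proof}

\begin{exam}
Let $F$ be a finite extension of $\Q_p(\mu_p)$, and let $d=[F:\Q_p]+2$.
The Hilbert series of $H^*(G)$ is $1+dT+T^2$, so by Koszul duality that of $A(G)$ is $(1-dT+T^2)^{-1}$.
Choose $\lambda$ with $\lambda+\lambda^{-1}=d$, and let $\mu$ be the M\"obius function.
By Corollary \ref{dimension formula}, the minimal number of pro-$p$ relations of $G_F/(G_F)_{(n,p)}$ is
\[
1+\sum_{i\in J(n)}\frac1i\sum_{m|i}\mu(i/m)(\lambda^m+\lambda^{-m})
\]
for every $n\geq2$.
For $F=\Q_2$ and $n=2,3,4,5$ this number is $6$, $11$, $16$, $35$, respectively.
\end{exam}

\begin{rem}
Positselski conjectures that $K^M_*(F)/p$ is Koszul for every field $F$ as above \cite{Pos14}; see also \cite{MPQT21}.
The recent preprint \cite{ETC26} asserts this when $F^\times/(F^\times)^p$ is finite, as a consequence of the Elementary Type Conjecture.
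We have not proved the formula of Theorem \ref{Galois theorem}(b) for all fields.
By Theorem B, it would follow from the quadraticity of $A(G)$ alone.
\end{rem}

\end{document}
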